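\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bt}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\alg}{\mathsf A}
\newcommand{\blg}{\mathsf B}
\newcommand{\clg}{\mathsf C}
\newcommand{\mlg}{\mathsf M}
\newcommand{\qlg}{\mathsf Q}
\newcommand{\Blg}{\mathcal B}
\newcommand{\Ilg}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
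\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On idempotent states and compact quantum hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally compact quantum group, idempotent state, quantum hypergroup, Hecke algebra}
\subjclass[2020]{Primary 46L67, Secondary 43A62, 60B15}

\begin{document}

\begin{abstract}
The compression of the universal $C^*$-algebra of a locally compact quantum group by the support of an idempotent state is shown to be a $C^*$-algebra and a compact quantum hypergroup. It follows that every idempotent state is, canonically, the Haar state of a compact quantum subhypergroup, as was conjectured by Franz and Skalski, who proved it for finite quantum groups. The commensurator of an idempotent state is also constructed and some examples are computed.
\end{abstract}

\maketitle

Kawada and It\^o proved that a probability measure on a compact group which equals its convolution square is the Haar measure of a closed subgroup (\cite{KI}). Pal showed that this fails for quantum groups (\cite{Pal}). For finite quantum groups the theorem was restored by Franz and Skalski, who replaced subgroups by quantum subhypergroups (\cite[Theorem 4.4]{FS}). In the introduction to that paper they conjectured that the same should hold for all locally compact quantum groups.

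The closest earlier result is due to Kasprzak, Khosravi and So\l tan (\cite{KKS}). Working with a class of quantum semigroups, they compress the algebra by the support of the state and obtain a \emph{proto-compact quantum hypergroup}. This is an operator system with a completely positive coproduct and a faithful invariant state; it comes with no product, counit or antipode. A genuine compact quantum hypergroup is obtained in \cite{Zh} from a group-like projection which belongs to the $C^*$-algebra of a compact quantum group, but the support of an idempotent state does not in general belong to that algebra. The double coset hypergroups of \cite{ChV}, \cite{Zh} and \cite{DR} are different objects: they are subalgebras rather than quotients, and the one attached to the Haar state is trivial. Operator algebraic quantum hypergroups are also the subject of the recent preprint \cite{AV}; I have not been able to consult its text and attempt no comparison with it.

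Here we prove the conjecture: \emph{if $\phi$ is an idempotent state on an arbitrary locally compact quantum group $\GG$ and $s\in C_0^u(\GG)^{**}$ is its support, then $sC_0^u(\GG)s$ is a unital $C^*$-algebra and a compact quantum subhypergroup of $\GG$, and $\phi$ is its Haar state in a canonical way.} This hypergroup has a Peter--Weyl decomposition into finite-dimensional pieces, whose sum is an algebraic quantum hypergroup in the sense of Delvaux and Van Daele (\cite{DVD}). We also give a version satisfying the axioms of Chapovsky and Vainerman (\cite{ChV}). No compactness, coamenability, regularity or traciality is assumed.

The choice of the projection matters. In \cite{KKS} the support is treated as a closed projection. In general $s$ is not closed, as Lebesgue measure on the circle shows, and we will see that the compression by its closure need not be a $C^*$-algebra. The results of \cite{KKS} are not used below.

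The guiding example is the characteristic function of a subgroup $\Lambda$ of a discrete group. By Mackey's analysis (\cite{Mac}) the commutant of the quasi-regular representation is described by the Hecke algebra of $\Lambda$ in its commensurator; for Hecke algebras and commensurators of subgroups of discrete quantum groups see \cite{SVV}. Our method is to treat the GNS space of $\phi$ as a Hilbert algebra, in the spirit of Ambrose (\cite{Amb}). The dimension count in Section \ref{PW} was suggested by the theory of finite index bimodules (\cite{ILP}), from which compact hypergroups are constructed in \cite{BDG}.

The paper is arranged as follows. Section \ref{defs} fixes the definitions. Section \ref{GNS} studies convolution on the GNS space, and Section \ref{PW} contains the Peter--Weyl decomposition and the main finiteness estimate. The main theorem is proved in Section \ref{mainsec}. Section \ref{comm} constructs the commensurator of $\phi$ and uses it to verify the axioms of \cite{ChV}. Section \ref{Exam} is devoted to examples.

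Scalar products are linear in the second variable, and $\omega_{u,v}=\la u,\cdot\,v\ra$. The symbol $\ot$ denotes the Hilbert space or the minimal $C^*$-tensor product, $\odot$ the algebraic one and $\bar\ot$ the von Neumann algebraic one.

\section{Basic definitions}\label{defs}

\subsection*{Locally compact quantum groups}
Let $\GG$ be a locally compact quantum group (\cite{KV}) and let $\alg=C_0^u(\GG)$. We use the following facts from \cite{Kus}.

The coproduct $\Com:\alg\to M(\alg\ot\alg)$ is a nondegenerate coassociative $^*$-homomorphism with a counit $\Cou$. Each of the sets $\Com(\alg)(1\ot\alg)$ and $(\alg\ot1)\Com(\alg)$ spans a dense subspace of $\alg\ot\alg$ (the cancellation properties). The space $\alg^*$ is a Banach algebra under $\mu\star\nu=(\mu\ot\nu)\circ\Com$. We put $\bar\mu(a)=\overline{\mu(a^*)}$, so that $\overline{\mu\star\nu}=\bar\mu\star\bar\nu$.

There is a unitary $W\in M(\alg\ot C_0(\hat\GG))$ with $(\Com\ot\id)(W)=W_{13}W_{23}$, whose slices
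\[a_{u,v}=(\id\ot\omega_{u,v})(W),\qquad u,v\in L^2(\GG),\]
span a dense subspace of $\alg$. Hence $\lambda(\mu)=(\mu\ot\id)(W)$ defines an injective contractive homomorphism $\lambda:\alg^*\to L^\infty(\hat\GG)$. We write $\mu^\sharp$ for the functional satisfying $\lambda(\mu^\sharp)=\lambda(\mu)^*$, if there is one. We call $\mu$ a \emph{projection} if $\lambda(\mu)$ is an orthogonal projection.

The scaling group $(\tau_t)$ is a norm continuous group of automorphisms of $\alg$ preserving $\Com$. The unitary antipode $R$ is an involutive $^*$-antiautomorphism which flips $\Com$ and commutes with $\tau$. They are related to their counterparts on $L^\infty(\hat\GG)$ by
\begin{equation}\label{Rtau}
\lambda(\mu\circ\tau_t)=\hat\tau_{-t}(\lambda(\mu)),\qquad \lambda(\mu\circ R)=\hat R(\lambda(\mu)).
\end{equation}
The antipode $S=R\circ\tau_{-i/2}$ is defined on each $a_{u,v}$ and maps it to $(\id\ot\omega_{u,v})(W^*)$. Thus
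\begin{equation}\label{anti}
\la u,\lambda(\mu)^*v\ra=\bar\mu(S(a_{u,v})),\qquad\mu\in\alg^*.
\end{equation}

Throughout the paper $\phi\in\alg^*$ is an \emph{idempotent state}, that is a state with $\phi\star\phi=\phi$. By \cite[Proposition 4]{SS} we have $\phi\circ\tau_t=\phi$. The contractive idempotent $\lambda(\phi)$ is selfadjoint, so \eqref{anti} gives also $\phi\circ R=\phi$.

\subsection*{Compact quantum hypergroups and subhypergroups}
In \cite{FS} a compact quantum hypergroup is only required to have a coproduct and a faithful Haar state. We ask for more.

\begin{deft}\label{hyp}
A \emph{compact quantum hypergroup} consists of a unital $C^*$-algebra $\blg$, a unital completely positive coassociative map $\Com_\blg:\blg\to\blg\ot\blg$, a faithful state $h$ with
\[(h\ot\id)\circ\Com_\blg=(\id\ot h)\circ\Com_\blg=h(\cdot)1,\]
and a dense unital $^*$-subalgebra $\Blg$ such that
\begin{enumerate}
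\item $\Com_\blg(\Blg)\subset\Blg\odot\Blg$;
\item there is a $^*$-homomorphism $\Cou_\Blg:\Blg\to\bc$ which is a counit for $\Com_\blg|_\Blg$;
\item there is a linear antiautomorphism $S_\Blg$ of $\Blg$ such that for $x,y\in\Blg$
\[S_\Blg\big((\id\ot h)(\Com_\blg(x)(1\ot y))\big)=(\id\ot h)\big((1\ot x)\Com_\blg(y)\big).\]
\end{enumerate}
\end{deft}

Conditions (i)--(iii) say that $\Blg$ is a $^*$-algebraic quantum hypergroup of compact type (\cite[Definitions 1.10 and 1.13]{DVD}). As for reduced compact quantum groups, the counit may be unbounded. The next definition is that of \cite{FS}, adapted to nonunital algebras.

\begin{deft}\label{sub}
A \emph{compact quantum subhypergroup} of $\GG$ is a compact quantum hypergroup $\blg$ with a surjective completely positive map $\rho:\alg\to\blg$ which sends an approximate unit to a net converging in norm to $1$ and intertwines the coproducts:
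\begin{equation}\label{inter}
(\psi_1\circ\rho)\star(\psi_2\circ\rho)=(\psi_1\ot\psi_2)\circ\Com_\blg\circ\rho,\qquad\psi_1,\psi_2\in\blg^*.
\end{equation}
We say that $\phi$ is the Haar state on $(\blg,\rho)$ \emph{in a canonical way} if $\phi=h\circ\rho$ and for every compact quantum subhypergroup $(\clg,\rho_\clg)$ with $\phi=h_\clg\circ\rho_\clg$ there is a unique unital completely positive map $\theta:\blg\to\clg$ with $\rho_\clg=\theta\circ\rho$.
\end{deft}

The map $\theta$ is then surjective and intertwines the coproducts. A unital completely positive map with a completely positive inverse is multiplicative, so a canonical subhypergroup is unique up to isomorphism.

\begin{lem}\label{sep}
Let $\clg$ be a compact quantum hypergroup, acting on the GNS space of its Haar state $h_\clg$ with cyclic vector $\xi_0$. Then $\xi_0$ is separating for $\clg''$.
\end{lem}
\begin{proof}
By \cite[Section 2]{DVD} the dense subalgebra $\mathcal C$ has an automorphism $\sigma$ with $h_\clg(by)=h_\clg(y\sigma(b))$ for $b,y\in\mathcal C$. By weak continuity this holds for $y\in\clg''$. If $x\in\clg''$ and $x\xi_0=0$, then for $b,c\in\mathcal C$ we get $0=\la\xi_0,bcx\xi_0\ra=\la c^*\xi_0,x\sigma(b)\xi_0\ra$. Hence $x=0$.
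\end{proof}

\section{The GNS space of an idempotent state as a convolution algebra}\label{GNS}

Let $(\pi,H,\Om)$ be the GNS triple of $\phi$ and let $\mlg=\pi(\alg)'$. We usually omit $\pi$, and we extend representations and bounded functionals normally to $\alg^{**}$. The algebra $\alg$ acts on tensor products of representation spaces through $\Com$, and \emph{intertwiner} will mean a bounded operator commuting with these actions. An intertwiner defined on $H$ is determined by its value at $\Om$. By cancellation, one defined on $H\ot H$ is determined by its restriction to $\Om\ot H$.

Since $\phi$ is idempotent, $D(a\Om)=\Com(a)(\Om\ot\Om)$ defines an isometric intertwiner $D:H\to H\ot H$, with $D\Om=\Om\ot\Om$ and $(D\ot1)D=(1\ot D)D$. Put $m=D^*$.

We \emph{identify a vector $\xi\in H$ with the functional} $a\mapsto\la\Om,a\xi\ra$. This is a contractive embedding $H\subset\alg^*$, under which
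\[\Om=\phi,\qquad\xi\star\eta=m(\xi\ot\eta),\qquad\bar\xi(a)=\la\xi,a\Om\ra.\]
The norm $\|\xi\|$ is always the Hilbert space norm. Define operators on $H$ by $\ell_\xi\eta=\xi\star\eta=r_\eta\xi$. Then $\|\ell_\xi\|,\|r_\xi\|\le\|\xi\|$ and
\[\ell_\xi^*=(\la\xi|\ot1)D,\qquad r_\xi^*=(1\ot\la\xi|)D.\]

The invariance of $\phi$ allows us to define an antiunitary involution $J$ and a strongly continuous unitary group $\nabla^{it}$, commuting with $J$, by
\[Ja\Om=R(a^*)\Om,\qquad\nabla^{it}a\Om=\tau_t(a)\Om.\]
In terms of functionals,
\begin{equation}\label{Jnabla}
J\xi=\bar\xi\circ R,\qquad\nabla^{it}\xi=\xi\circ\tau_{-t}.
\end{equation}
So $\nabla^{it}$ preserves convolution and $J$ reverses it; in particular $r_\xi=J\ell_{J\xi}J$. Both $J$ and $\nabla^{it}$ fix $\Om$ and normalise $\pi(\alg)$, hence also $\mlg$.

The first lemma is known (\cite{FS2}, \cite[Proposition 3.1]{KKS}), and its proof goes back to \cite{VD}.

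\begin{lem}\label{abs}
$\ell_\Om=r_\Om=|\Om\ra\la\Om|$.
\end{lem}
\begin{proof}
The operator $r_\Om$ is a contractive idempotent, hence an orthogonal projection. Let $\xi\in H$ and $\eta=r_\Om\xi$. Then $(1\ot\la\Om|)D\eta=\eta$ has the same norm as $D\eta$, so $D\eta=\eta\ot\Om$. By coassociativity
\[(1\ot r_\Om^*)D\xi=Dr_\Om^*\xi=\eta\ot\Om=(1\ot|\Om\ra\la\Om|)D\xi.\]
Multiply by $a\ot1$, $a\in\alg$. The vectors $(a\ot1)D\xi$ are total in $H\ot H$, so $r_\Om=|\Om\ra\la\Om|$. Conjugation by $J$ gives the other equality.
\end{proof}

For a positive selfadjoint operator $\Theta$ we denote by $\Tr(\Theta\,\cdot)$ the normal weight $b\mapsto\sup_n\Tr(\Theta_n^{1/2}b\,\Theta_n^{1/2})$, where $\Theta_n=\Theta1_{[0,n]}(\Theta)$. Its value at a projection commuting with $\Theta$ is the trace of the restriction of $\Theta$ to the range of that projection.

\begin{lem}\label{frob}
Let $\xi,\eta\in H$.
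\begin{enumerate}
\item $\lambda(\eta)^*\lambda(\xi)=\lambda(\ell_\eta^*\xi)$. In particular $\ell_\eta^*=\ell_{\eta^\sharp}$ whenever $\eta^\sharp$ exists and lies in $H$.
\item $\ell_\eta^*$ commutes with $r_\xi$, and $D\ell_\eta=(\ell_\eta\ot1)D$, $Dr_\eta=(1\ot r_\eta)D$.
\item If $\zeta\in\Dom\nabla^{1/2}$, then $\zeta^\sharp=J\nabla^{1/2}\zeta$ and $r_{J\zeta}^*=r_{\nabla^{1/2}\zeta}$.
\item $\Tr(\nabla\,\ell_\xi^*\ell_\xi)=\|\xi\|^2$. In particular $\xi\mapsto\ell_\xi$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U=(\pi\ot\id)(W)$, so that $\lambda(\xi)=(\la\Om|\ot1)U(|\xi\ra\ot1)$. As $D$ is an intertwiner, $(D\ot1)U=U_{13}U_{23}(D\ot1)$, or
\[U_{23}(D\ot1)=U_{13}^*(D\ot1)U.\]
Compose with $\la\eta|\ot\la\Om|\ot1$ on the left and $|\xi\ra\ot1$ on the right. The left hand side becomes $\lambda(\ell_\eta^*\xi)$. The right hand side becomes $(\la\eta|\ot1)U^*(r_\Om^*\ot1)U(|\xi\ra\ot1)$, which is $\lambda(\eta)^*\lambda(\xi)$ by Lemma \ref{abs}.

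(ii) By (i) and the injectivity of $\lambda$ we have $\ell_\eta^*(\zeta\star\xi)=(\ell_\eta^*\zeta)\star\xi$ for $\zeta\in H$. The two formulas, once a leg is sliced, reduce to this commutation relation or its adjoint.

(iii) By \eqref{anti}, \eqref{Jnabla} and analytic continuation,
\[\la u,\lambda(\zeta)^*v\ra=\la\Om,\tau_{-i/2}(a_{u,v})J\zeta\ra=\la\Om,a_{u,v}\nabla^{-1/2}J\zeta\ra.\]
So $\zeta^\sharp=\nabla^{-1/2}J\zeta=J\nabla^{1/2}\zeta$. Further $r_{J\zeta}^*=J\ell_{\zeta^\sharp}J=r_{\nabla^{1/2}\zeta}$.

(iv) By (iii), $\ell_\xi\nabla^{1/2}\zeta=r_{J\zeta}^*\xi=(1\ot\la J\zeta|)D\xi$. Hence $\ell_\xi\nabla^{1/2}$ extends to a Hilbert--Schmidt operator whose Hilbert--Schmidt norm is $\|D\xi\|=\|\xi\|$.
\end{proof}

To each $T\in\mlg$ we associate the intertwiner
\[X_T=(1\ot m)(1\ot T\ot1)(D\ot1)\in B(H\ot H).\]
Directly from the definition,
\begin{equation}\label{X}
X_T(\xi\ot\zeta)=(1\ot r_\zeta T)D\xi,\qquad X_T^*(\xi\ot\zeta)=(\ell_\xi T^*\ot1)D\zeta.
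\end{equation}

\begin{lem}\label{Xlem}
Let $T,F\in\mlg$.
\begin{enumerate}
\item $X_T$ commutes with $\ell_\eta\ot1$ for every $\eta\in H$.
\item If $F\Om$ is a projection, then $X_F$ is an orthogonal projection.
\item If $F\Om\star T\Om=T\Om$, then $m(F\ot1)X_T=m(T\ot1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{X} and Lemma \ref{frob}(ii). By \eqref{X} and Lemma \ref{abs},
\[X_T(\Om\ot\zeta)=\Om\ot\ell_{T\Om}\zeta,\qquad X_T^*(\Om\ot\zeta)=\Om\ot\ell_{T\Om}^*\zeta.\]
In (ii) the operator $\ell_{F\Om}$ is an orthogonal projection by Lemma \ref{frob}(i). So the equalities $X_F=X_F^*=X_F^2$ hold on $\Om\ot H$, and so does the equality in (iii). All the operators involved are intertwiners, so these equalities hold everywhere.
\end{proof}

\section{Peter--Weyl theory on the support of an idempotent state}\label{PW}

Let $s\in\alg^{**}$ be the support of $\phi$ and put $\qlg=s\alg^{**}s$. The state $h=\phi|_\qlg$ is faithful, and $K=\pi(s)H$ is the closure of $\Ilg=\mlg\Om$. We regard the predual $\qlg_*$ as the space of those $\mu\in\alg^*$ for which $\mu=\mu(s\cdot s)$. Thus
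\[\Ilg\subset K\subset\qlg_*.\]
The space $\Ilg$ is the linear span of the positive functionals dominated by $\phi$. It is dense in $\qlg_*$: if $x\in\qlg$ annihilates $\Ilg$, then $x\Om\in K$ is orthogonal to $\mlg\Om$, so $x=0$. Both $\Ilg$ and $\qlg_*$ are invariant under composition with $R$ and $\tau_t$, and $K$ is invariant under $J$ and $\nabla^{it}$.

\begin{lem}\label{ideal}
The spaces $K$ and $\qlg_*$ are algebras under convolution, and
\[\mu\star\phi=\phi\star\mu=\mu(1)\phi,\qquad\mu\in\qlg_*.\]
The space $\Ilg$ is a two-sided ideal of $\qlg_*$ and contains every idempotent of $\qlg_*$. Moreover $\ell_\xi^*K\subset K$ for $\xi\in K$.
\end{lem}
\begin{proof}
For $T,T'\in\mlg$ we have $m(T\ot T')D\in\mlg$ and $T\Om\star T'\Om=m(T\ot T')D\Om$. So $\Ilg$ is an algebra, and so are its two closures. The displayed formula follows from Lemma \ref{abs} by density. If $\mu\in\qlg_*$ is a state and $0\le\nu\le\phi$, then $\mu\star\nu$ and $\nu\star\mu$ are dominated by $\phi$, so $\Ilg$ is an ideal. If $e\in\qlg_*$ is idempotent, then $e\star\Ilg\star e$ is a dense ideal of the unital Banach algebra $e\star\qlg_*\star e$, and therefore contains $e$. Finally, for $\xi\in K\cap\Dom\nabla^{1/2}$ we have $\ell_\xi^*=\ell_{\xi^\sharp}$ with $\xi^\sharp\in K$, and such $\xi$ are dense in $K$.
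\end{proof}

\begin{lem}\label{findim}
If $e\in\qlg_*$ is a projection, then $e\star\qlg_*$ and $\qlg_*\star e$ are finite-dimensional, and $\sharp$ is a bijection between them.
\end{lem}
\begin{proof}
By Lemma \ref{ideal} the Banach space $e\star\qlg_*$ is contained in $K$, and the inclusion is bounded by the closed graph theorem. For $\mu\in e\star\qlg_*$ we have
\[\lambda(\mu)^*=\lambda(\mu)^*\lambda(e)=\lambda(\ell_\mu^*e).\]
So $\mu^\sharp=\ell_\mu^*e=(\la\mu|\ot1)De$. This vector lies in $K$, and $\mu^\sharp\star e=\mu^\sharp$. Slicing a fixed vector of $H\ot H$ is a compact operation, so $\sharp:e\star\qlg_*\to\qlg_*\star e$ is a compact antilinear map.

By \eqref{Rtau} the functional $e\circ R$ is a projection too. If $\nu\in\qlg_*\star e$, then $\nu\circ R\in(e\circ R)\star\qlg_*$, and \eqref{Rtau} gives $\nu^\sharp=(\nu\circ R)^\sharp\circ R$. So $\sharp:\qlg_*\star e\to e\star\qlg_*$ is everywhere defined and bounded. The two maps are mutually inverse and one is compact, so both spaces are finite-dimensional.
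\end{proof}

A \emph{block} is a two-sided ideal of $\qlg_*$ which $\lambda$ maps onto a $^*$-algebra isomorphic to a full matrix algebra. For example $\bc\phi$ is a block. Let $(K_\alpha)$ be the family of all blocks and let $z_\alpha$ be the unit of $K_\alpha$. The $z_\alpha$ are central projections of $\qlg_*$, and $K_\alpha=z_\alpha\star\qlg_*\subset\Ilg$. Distinct blocks have zero intersection, hence zero product. So the $\ell_{z_\alpha}$ are mutually orthogonal projections, and $\|z_\alpha\|\ge\|\ell_{z_\alpha}\|=1$.

\begin{prop}\label{blocks}
The Hilbert space $K$ is the orthogonal sum of the blocks. Moreover $\nabla^{it}z_\alpha=z_\alpha=Jz_\alpha$, and $\bar z_\alpha=z_\alpha\circ R$ is the unit of a block.
\end{prop}
\begin{proof}
Let $\mathsf N$ be the von Neumann algebra generated by $\{\ell_\xi:\xi\in K\}$. Its elements preserve $K$ by Lemma \ref{ideal} and commute with all $r_\zeta$ by Lemma \ref{frob}(ii). Hence $x\ell_\xi=\ell_{x\xi}$ for $x\in\mathsf N$.

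Fix $\xi\in K$ and $\delta>0$. The spectral projection $1_{[\delta,\infty)}(\ell_\xi^*\ell_\xi)$ belongs to $\mathsf N\ell_\xi$, so it equals $\ell_e$ for some $e\in K$. The injectivity of $\ell$ gives $\ell_e^*e=e\star e=e$, so $e$ is a projection by Lemma \ref{frob}(i). With $q_\delta=1_{[\delta,\infty)}(\ell_\xi\ell_\xi^*)$ we have $\ell_\xi\ell_e=q_\delta\ell_\xi$, that is $\xi\star e=q_\delta\xi$. As $\delta\to0$ the $q_\delta$ increase to the range projection $q_0$ of $\ell_\xi$, and $q_0\xi=\xi$ because $q_0\ell_\xi=\ell_\xi$. Thus $\xi\star e\to\xi$.

The vector $\xi\star e$ lies in the ideal $\mathcal J$ of $\qlg_*$ generated by $e$. By Lemma \ref{findim}, $\lambda(\mathcal J)$ is a finite-dimensional $C^*$-algebra. If $y$ is a minimal central projection of $\mathcal J$ and $\mu\in\qlg_*$, then $\mu\star y=y\star\mu\star y=y\star\mu$. So $\mathcal J$ is a sum of blocks, which proves the first statement.

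By \eqref{Rtau}, composition with $\tau_t$ or $R$ permutes the blocks. The map $t\mapsto\nabla^{it}z_\alpha$ is continuous and takes values in a discrete set, so it is constant. Then $z_\alpha=z_\alpha^\sharp=Jz_\alpha$ by Lemma \ref{frob}(iii), and \eqref{Jnabla} gives the last claim.
\end{proof}

Let $\ZZ$ be the set of finite sums $z$ of distinct units $z_\alpha$, one of them $\phi$, such that $\bar z=z$. It is directed by the relation $z\le z'$, meaning $z\star z'=z$, and every $z_\alpha$ occurs in some $z\in\ZZ$. For $z\in\ZZ$ write $K_z=z\star K$. The operators $\ell_z$ and $r_z=J\ell_zJ$ are orthogonal projections, both mapping $K$ onto $K_z$.

Let $F_z\in\mlg$ be the operator with $F_z\Om=z$. For $T\in\mlg$ the functional $T^*\Om$ equals $\overline{T\Om}$, so $F_z$ is selfadjoint. It commutes with $\nabla^{it}$, since $z$ is $\nabla^{it}$-invariant.

The following estimate corresponds to the fact that a product of two double cosets in a Hecke pair is a finite union of double cosets.

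\begin{prop}\label{finite}
For every $z\in\ZZ$ there is $z'\in\ZZ$, $z'\ge z$, such that $T\ell_z=\ell_{z'}T\ell_z$ for all $T\in\mlg$ with $T\Om\in K_z$.
\end{prop}
\begin{proof}
Put $F=F_z$ and $X=X_F(\ell_z\ot1)$. By Lemma \ref{Xlem}, $X$ is an orthogonal projection, and it commutes with $\nabla^{it}\ot\nabla^{it}$. We first show that
\begin{equation}\label{qdim}
\Tr\big((\nabla\ot\nabla)X\big)<\infty.
\end{equation}
Lemma \ref{frob}(iv) gives $\Tr(\nabla\ell_z)=\|z\|^2$. So $\ell_zH$ has an orthonormal basis $(\xi_i)$ with $\nabla\xi_i=t_i\xi_i$ and $\sum_it_i=\|z\|^2$. Fix $i$ and write $(1\ot F)D\xi_i=\sum_kf_k\ot\eta_k$ with $(f_k)$ orthonormal. By \eqref{X},
\[X_F(\xi_i\ot\zeta)=\sum_kf_k\ot\ell_{\eta_k}\zeta.\]
By Lemma \ref{frob}(iv) again, the squared Hilbert--Schmidt norm of $\zeta\mapsto X_F(\xi_i\ot\nabla^{1/2}\zeta)$ is $\sum_k\|\eta_k\|^2\le\|F\|^2$. Multiplying by $t_i$ and summing over $i$, we bound the trace in \eqref{qdim} by $\|z\|^2\|F\|^2$.

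Consider next $Z=m(F\ell_z\ot1):H\ot H\to H$, with polar decomposition $Z=V|Z|$. Lemma \ref{Xlem}(iii) gives $Z=m(F\ot1)X$, so $V^*V\le X$. The operator $Z$ intertwines $\nabla^{it}\ot\nabla^{it}$ with $\nabla^{it}$, hence so does $V$. Therefore
\[\Tr(\nabla\,VV^*)=\Tr\big((\nabla\ot\nabla)V^*V\big)<\infty.\]
On the other hand, by \eqref{X} and Lemma \ref{Xlem}(ii),(iii),
\[ZZ^*\zeta=m(F\ot1)(\ell_zF\ot1)D\zeta=m(F\ot1)X_F^*(z\ot\zeta)=m(F\ot1)(z\ot\zeta).\]
Thus $ZZ^*=\ell_k$, where $k=Fz\in K$.

Suppose that $k\star z_\alpha\ne0$. Then the right ideal $k\star K_\alpha$ of the matrix algebra $K_\alpha$ contains a nonzero projection $g_\alpha$. The projections $\ell_{g_\alpha}$ are mutually orthogonal and are dominated by $VV^*$, the range projection of $\ell_k$. Since $\Tr(\nabla\ell_{g_\alpha})=\|g_\alpha\|^2\ge1$, there are only finitely many such $\alpha$. Hence $k=z'\star k$ for some $z'\ge z$, and consequently $\ell_{z'}Z=Z$.

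Finally let $T\in\mlg$ with $T\Om\in K_z$. Lemma \ref{Xlem}(i),(iii) gives $m(T\ell_z\ot1)=ZX_T$. So for $\xi\in H$ the operator $\ell_{T\ell_z\xi}$ has range in $\ell_{z'}H$. By the injectivity of $\ell$ this means that $z'\star T\ell_z\xi=T\ell_z\xi$.
\end{proof}

\section{Every idempotent state is the Haar state on a compact quantum subhypergroup}\label{mainsec}

Extend $\Com$ to a normal $^*$-homomorphism $\alg^{**}\to\alg^{**}\bar\ot\alg^{**}$ and put
\[\rho(a)=sas\quad(a\in\alg),\qquad\Com_\qlg(x)=(s\ot s)\Com(x)(s\ot s)\quad(x\in\qlg).\]
The map $\Com_\qlg:\qlg\to\qlg\bar\ot\qlg$ is normal and completely positive, and it is dual to the convolution on $\qlg_*$. By Lemma \ref{ideal} it is therefore unital and coassociative, $h$ is two-sided invariant, and
\begin{equation}\label{comp}
\Com_\qlg(\rho(a))=(s\ot s)\Com(a)(s\ot s),\qquad a\in\alg.
\end{equation}

For $z\in\ZZ$ let $E_z=(\id\ot z)\circ\Com_\qlg=(z\ot\id)\circ\Com_\qlg$. This normal idempotent map on $\qlg$ is the adjoint of $\mu\mapsto\mu\star z$. Its range $\Blg_z$ is the dual of the algebra $K_z$, so it is a finite direct sum of matrix coalgebras. Since $\bar z=z$, it is selfadjoint. Put
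\[\Blg=\bigcup_{z\in\ZZ}\Blg_z,\qquad\Cou_\Blg(x)=z(x)\quad(x\in\Blg_z),\]
and let $\blg$ be the norm closure of $\Blg$. The functional $\Cou_\Blg$ is well defined and hermitian, and it is a counit for the coalgebra $\Blg$. We also put $P=\sup_{z\in\ZZ}\lambda(z)\in L^\infty(\hat\GG)$. By Proposition \ref{blocks}, $\lambda(\mu)=P\lambda(\mu)P$ for all $\mu\in\qlg_*$.

\begin{lem}\label{core}
\begin{enumerate}
\item $\Blg_z\Om=K_z$, and $\Blg$ is a unital $^*$-subalgebra of $\qlg$.
\item $\Blg\subset\rho(\alg)\subset\blg$.
\item $\Com_\blg=\Com_\qlg|_\blg$ takes values in $\blg\ot\blg$ and satisfies \eqref{inter}, and $\rho$ sends approximate units to nets converging in norm to $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $x\in\Blg_z$ and $\xi\in K$ we have
\[\la x\Om,\xi\ra=\xi(x^*)=(\xi\star z)(x^*)=\la x\Om,r_z\xi\ra,\]
so $x\Om\in K_z$. The map $x\mapsto x\Om$ is injective on $\qlg$ and $\dim\Blg_z=\dim K_z$. Hence $\Blg_z=\{x\in\qlg:x\Om\in K_z\}$; in particular $s\in\Blg$. Let $x,y\in\Blg_z$ and write $y\Om=T\Om$ with $T\in\mlg$. With $z'$ as in Proposition \ref{finite},
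\[xy\Om=xT\Om=Tx\Om\in K\cap\ell_{z'}H=K_{z'}.\]
So $xy\in\Blg_{z'}$.

(ii) As $\rho(\alg)$ is weak$^*$ dense in $\qlg$ and $E_z$ is normal of finite rank, $\Blg_z=E_z(\rho(\alg))$. By \eqref{comp}, $E_z(\rho(a))=\rho((\id\ot z)\Com(a))\in\rho(\alg)$. Conversely, let $v\in\lambda(z)L^2(\GG)+(1-P)L^2(\GG)$ and $u\in L^2(\GG)$. For $\mu\in\qlg_*$,
\[\mu(\rho(a_{u,v}))=\la u,\lambda(\mu)v\ra=\la u,\lambda(\mu\star z)v\ra=\mu(E_z(\rho(a_{u,v}))).\]
So $\rho(a_{u,v})\in\Blg_z$. As $z$ varies, these $a_{u,v}$ span a dense subspace $\alg_0$ of $\alg$.

(iii) The first claim holds because $\Blg$ is a coalgebra. Choose $b\in\alg$ with $\phi(b)=1$ and put $c=(\id\ot\phi)\Com(b)\in\alg$. By Lemma \ref{abs}, $c\Om=r_\Om^*b\Om=\Om$, so $cs=s$. Hence $\rho=\rho(c^*\cdot c)$, which gives the claim about approximate units. It also turns \eqref{comp} into
\[\Com_\blg(\rho(a))=(\rho\ot\rho)\big((c^*\ot c^*)\Com(a)(c\ot c)\big),\]
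and \eqref{inter} follows.
\end{proof}

\begin{lem}\label{antipode}
The algebra $\Blg$ has an antipode as in Definition \ref{hyp}\textup{(iii)}.
\end{lem}
\begin{proof}
The normal extensions of $R$ and $\tau_t$ fix $s$. They preserve each $\Blg_z$, because $z\circ R=z=z\circ\tau_t$. As $\Blg_z$ is finite-dimensional, $\tau$ extends to an entire group of algebra automorphisms of $\Blg$, and $S_\Blg=R\circ\tau_{-i/2}$ is an antiautomorphism of $\Blg$. Let $\xi\in K_z$ for some $z$. As in the proof of Lemma \ref{frob}(iii), $\bar\xi\circ S_\Blg=\xi^\sharp$ on $\Blg$. For $x,y\in\Blg$ we obtain
\begin{align*}
\bar\xi\Big(S_\Blg\big((\id\ot h)(\Com_\blg(x)(1\ot y))\big)\Big)&=\la Dx^*\Om,\xi^\sharp\ot y\Om\ra=\la x^*\Om,\ell_{\xi^\sharp}y\Om\ra,\\
\bar\xi\Big((\id\ot h)\big((1\ot x)\Com_\blg(y)\big)\Big)&=\la\xi\ot x^*\Om,Dy\Om\ra=\la\ell_\xi x^*\Om,y\Om\ra.
\end{align*}
The right hand sides agree by Lemma \ref{frob}(i), and the functionals $\bar\xi$ separate the points of $\qlg$.
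\end{proof}

It remains to show that $\Cou_\Blg$ is multiplicative and that $\rho$ is onto $\blg$. Both follow from the next proposition, an analogue of the action of a Hecke algebra on the fixed vectors of a unitary representation.

\begin{prop}\label{lift}
There is a $^*$-homomorphism $j:\Blg\to\alg^{**}$ such that $\Cou\circ j=\Cou_\Blg$ and
\begin{equation}\label{section}
(\psi\circ\rho)(j(x))=\psi(x),\qquad x\in\Blg,\ \psi\in\blg^*.
\end{equation}
\end{prop}
\begin{proof}
Let $\alg^{**}$ act on the space $H_u$ of the universal representation, and put
\[H_0=\{v\in H_u:\omega_{v,v}\star\phi=\|v\|^2\phi\}.\]
If $v\in H_0$, there is an intertwiner $I_v:H\to H_u\ot H$ with $I_v\Om=v\ot\Om$. Conversely, if such an intertwiner exists, then $\nu=\omega_{v,v}\star\phi$ is dominated by a multiple of $\phi$, so $\nu=\nu\star\phi=\|v\|^2\phi$ by Lemma \ref{ideal}. The first description shows that $H_0$ is closed, and the second that it is a subspace invariant under the commutant of $\alg^{**}$. So the projection $p$ onto $H_0$ belongs to $\alg^{**}$. Define
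\[j(x)=\big((\id\ot z)\Com(x)\big)p,\qquad x\in\Blg_z.\]

Fix $u\in H_u$ and $v\in H_0$, and let $G=(\la u|\ot1)I_v\in B(H)$. Since $z=\bar z=\la z,\cdot\,\Om\ra$,
\begin{equation}\label{jG}
\la u,j(x)v\ra=\la u\ot z,\Com(x)(v\ot\Om)\ra=\la z,Gx\Om\ra.
\end{equation}
The intertwiners $(1\ot D)I_v$ and $(I_v\ot1)D$ agree on $\Om$, so $DG=(G\ot1)D$. Thus $G$ commutes with every $r_\eta^*$, and by Lemma \ref{frob}(iii) and density with every $r_\eta$. In other words $Gm=m(G\ot1)$. In particular $Gx\Om=r_zGx\Om$, so \eqref{jG} does not change when $z$ is enlarged. Hence $j$ is well defined and linear.

Let $x,y\in\Blg_z$. Write $\xi=x\Om$, $y\Om=T\Om$ with $T\in\mlg$, and $F=F_z$. Consider the intertwiner
\[Y=(1\ot m)\big(((1\ot F)I_vT)\ot1\big)D:H\to H_u\ot H.\]
By Lemma \ref{abs},
\[Y\Om=(1\ot r_\Om F)I_vy\Om=(1\ot|\Om\ra\la z|)I_vy\Om=j(y)v\ot\Om.\]
So $j(y)v\in H_0$ and $I_{j(y)v}=Y$. It follows that $j(y)=p((\id\ot z)\Com(y))p$, and since $z$ is hermitian, $j$ preserves adjoints. Applying \eqref{jG} to the vector $j(y)v$ gives
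\[\la u,j(x)j(y)v\ra=\la z,m(FGT\ot1)D\xi\ra=\la(F\ot1)Dz,(GT\ot1)D\xi\ra.\]
Take $z'$ as in Proposition \ref{finite}. We have $Dz=(\ell_z\ot1)Dz$ and $F\ell_z=\ell_{z'}F\ell_z$. Hence, by \eqref{X} and the selfadjointness of $X_F$,
\[(F\ot1)Dz=(\ell_{z'}F\ot1)Dz=X_F^*(z'\ot z)=X_F(z'\ot z)=(1\ot r_zF)Dz'.\]
Moreover $(1\ot r_z)D\xi=D\xi$. Also $m(T\ot F)D=T$, since both are intertwiners sending $\Om$ to $T\Om$. Therefore
\[\la u,j(x)j(y)v\ra=\la z',m(GT\ot F)D\xi\ra=\la z',GT\xi\ra=\la z',Gxy\Om\ra=\la u,j(xy)v\ra.\]
So $j$ is a $^*$-homomorphism.

Let $\mu$ be a state on $\alg$ with $\mu\star\phi=\phi$. It is the vector state of a vector in $H_0$, so $\mu(j(x))=(\mu\star z)(x)$ for $x\in\Blg_z$. The choice $\mu=\Cou$ gives $\Cou\circ j=\Cou_\Blg$. If $\psi$ is a state on $\blg$, then by Lemma \ref{core}(iii) the functional $\mu=\psi\circ\rho$ is a state, $\mu\star\phi=\phi$, and $\mu\star z=\psi\circ E_z\circ\rho$ on $\alg$. The functional $\psi\circ E_z$ is normal on $\qlg$, because $E_z$ is normal of finite rank. Hence $(\mu\star z)(x)=\psi(E_z(x))=\psi(x)$. This proves \eqref{section} for states, and so for all $\psi$.
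\end{proof}

We can now state and prove the main result.

\begin{tw}\label{main}
Let $\GG$ be a locally compact quantum group, let $\phi$ be an idempotent state on $\alg=C_0^u(\GG)$ and let $s\in\alg^{**}$ be its support. Then $s\alg s$ is a $C^*$-subalgebra of $\alg^{**}$ with unit $s$. With the coproduct $x\mapsto(s\ot s)\Com(x)(s\ot s)$ and the restriction of $\phi$ it is a compact quantum hypergroup, whose dense subalgebra $\Blg$ is a direct sum of finite-dimensional matrix coalgebras. The map $\rho:a\mapsto sas$ makes it a compact quantum subhypergroup of $\GG$, on which $\phi$ is the Haar state in a canonical way.
\end{tw}
\begin{proof}
By Proposition \ref{lift} the counit $\Cou_\Blg=\Cou\circ j$ is a $^*$-homomorphism. Together with Lemmas \ref{core} and \ref{antipode} this shows that $\blg$ is a compact quantum hypergroup.

By \eqref{section} we have $\|x\|\le\|j(x)\|$ for $x\in\Blg$. So $j^{-1}$ extends to a $^*$-homomorphism from the closure of $j(\Blg)$ onto $\blg$. Such a map takes the open unit ball onto the open unit ball. Using \eqref{section} once more we get $\|\psi\|\le\|\psi\circ\rho\|$ for all $\psi\in\blg^*$. Thus the adjoint of $\rho:\alg\to\blg$ is isometric, and $\rho$ is surjective. So $s\alg s=\blg$, the pair $(\blg,\rho)$ is a compact quantum subhypergroup, and $\phi=h\circ\rho$.

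Let $(\clg,\rho_\clg)$ be another one with $\phi=h_\clg\circ\rho_\clg$. Represent $\clg$ as in Lemma \ref{sep}, and let $\tilde\rho:\alg^{**}\to\clg''$ be the normal extension of $\rho_\clg$. Then $0\le\tilde\rho(s)\le1$ and $\la\xi_0,\tilde\rho(s)\xi_0\ra=\phi(s)=1$. As $\xi_0$ is separating, $\tilde\rho(s)=1$. So $s$ lies in the multiplicative domain of $\tilde\rho$ (\cite[Theorem 3.18]{Pau}), and $\tilde\rho(sas)=\rho_\clg(a)$ for $a\in\alg$. The restriction $\theta=\tilde\rho|_\blg$ is the required map, and it is unique because $\rho$ is surjective.
\end{proof}

For finite $\GG$ this is the theorem of \cite{FS}. Recall that $\phi$ is a \emph{Haar idempotent} if it comes from the Haar state of a compact quantum subgroup of $\GG$.

\begin{prop}\label{Haar}
\begin{enumerate}
\item The state $\phi$ is a Haar idempotent if and only if $\rho$ is multiplicative.
\item The weak$^*$ closure $\qlg$ of $\blg$ is anti-isomorphic to $\pi(\alg)'$. In particular $\blg=\bc$ if and only if $\phi$ is pure.
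\end{enumerate}
\end{prop}
\begin{proof}
(i) If $\rho$ is multiplicative, then so is $\Com_\blg$, and $\blg$ inherits the cancellation properties from $\alg$. So it is a compact quantum subgroup. Conversely, let $\phi$ come from a compact quantum subgroup $\clg$, taken in its reduced form. The map $\tilde\rho$ in the last proof is then a $^*$-homomorphism with kernel $\{x:\phi(x^*x)=0\}=\alg^{**}(1-s)$. So $s$ is central.

(ii) The algebra $\qlg$ acts on $K$ with cyclic and separating vector $\Om$, and its commutant there is $\mlg|_K\cong\mlg$.
\end{proof}

\section{The commensurator of an idempotent state}\label{comm}

We show here that the counit of $\Blg$, although possibly unbounded, always defines a state on $\alg$. We use the theorem of Faal and Kasprzak (\cite{FK}): \emph{every nonzero $\hat\tau$-invariant projection $P\in L^\infty(\hat\GG)$ with $\hat\Com(P)(1\ot P)=P\ot P$ equals $\lambda(\kappa)$ for an idempotent state $\kappa$ on $\alg$.} We normalise the dual coproduct by $(\id\ot\hat\Com)(W)=W_{12}W_{13}$. The identities we prove are symmetric under the flip, so this choice is immaterial.

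\begin{tw}\label{commens}
There is an idempotent state $\kappa$ on $\alg$ with $\lambda(\kappa)=\sup_{z\in\ZZ}\lambda(z)$. It satisfies $\kappa\star\phi=\phi$, and $\kappa=\Cou_\Blg\circ\rho$ on the dense subspace $\alg_0$ from the proof of Lemma \ref{core}.
\end{tw}
\begin{proof}
The projection $P=\sup_z\lambda(z)$ is $\hat\tau$-invariant by \eqref{Rtau} and Proposition \ref{blocks}. With $U=(\pi\ot\id)(W)$ define a normal linear map on $B(H)$ by
\[\Phi(b)=(\la\Om|\ot1\ot1)\,U_{12}(b\ot1\ot1)U_{13}\,(|\Om\ra\ot1\ot1).\]
Then $\Phi(|\xi\ra\la\eta|)=\lambda(\xi)\ot\lambda(\bar\eta)$. By normality, and because $F_z\ot1$ commutes with $U$, we have for $z\in\ZZ$
\[(\lambda(z)\ot1)\Phi(b)=\Phi(\ell_zb),\qquad(1\ot\lambda(z))\Phi(b)=\Phi(b\ell_z),\qquad\hat\Com(\lambda(z))=\Phi(F_z).\]
By Proposition \ref{finite}, each selfadjoint operator $F_z$ preserves the range of the projection $\sup_{y\in\ZZ}\ell_y$, and so commutes with it. Hence $(P\ot1)\Phi(F_z)=(1\ot P)\Phi(F_z)$. In the limit,
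\begin{equation}\label{gl}
(P\ot1)\hat\Com(P)=(1\ot P)\hat\Com(P)=(P\ot P)\hat\Com(P).
\end{equation}

Fix $z$ and let $x\in\Blg_z$ satisfy $x\Om=z$. Then $\Cou_\Blg(x)=\la z,x\Om\ra=\|z\|^2$. Take any $z'\ge z$ with $x^*x\in\Blg_{z'}$ and put $F'=F_{z'}$. By \eqref{X},
\begin{align*}
\la z\ot z,X_{F'}(z\ot z)\ra&=\la z\ot F'z,Dz\ra=\la F'z,z\ra=\la x\Om,xF'\Om\ra\\
&=z'(x^*x)=|\Cou_\Blg(x)|^2=\|z\ot z\|^2.
\end{align*}
So the projection $X_{F'}$ fixes $z\ot z$, that is $(\ell_zF'\ot1)Dz=z\ot z$. Slicing the second leg gives
\[\ell_zF'r_\eta^*z=\la\eta,z\ra z=\la z,r_\eta^*z\ra z,\qquad\eta\in H.\]
By Lemma \ref{frob}(ii),(iii) the vectors $r_\eta^*z$ form a dense subspace of $\ell_zH$. Thus $\ell_zF'\ell_z=|z\ra\la z|$, and applying $\Phi$ we obtain
\[(\lambda(z)\ot\lambda(z))\hat\Com(\lambda(z'))=\lambda(z)\ot\lambda(z).\]
Letting first $z'$ and then $z$ increase, we see that all the terms of \eqref{gl} equal $P\ot P$. The theorem of Faal and Kasprzak now provides $\kappa$. The equality $\kappa\star\phi=\phi$ holds because $P\ge\lambda(\phi)$. For $v\in\lambda(z)L^2(\GG)+(1-P)L^2(\GG)$ we have $\kappa(a_{u,v})=\la u,\lambda(z)v\ra=\Cou_\Blg(\rho(a_{u,v}))$.
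\end{proof}

We call $\kappa$ the \emph{commensurator} of $\phi$; the name is explained in Section \ref{Exam}.

The definition of Chapovsky and Vainerman (\cite[Definition 4.1]{ChV}, recalled in \cite[Section 1]{Zh}) differs from Definition \ref{hyp} as follows. The Haar state has to be faithful only on a dense subalgebra, but the counit has to be bounded. There must be an antilinear multiplicative involution $x\mapsto x^\circ$ which commutes with $^*$ and flips the coproduct. There must also be a continuous one-parameter automorphism group $\sigma$, entire on the dense subalgebra and preserving the coproduct and the Haar state, such that the antipode is $x\mapsto\sigma_{w}(x^\circ)^*$ for some $w\in\bc$. Finally, the positive definite elements must span a dense subspace. Here $x$ is positive definite if $(\psi\star\psi^+)(x)\ge0$ for all bounded functionals $\psi$, where $\psi^+(y)=\overline{\psi(y^\circ)}$. We disregard their separability assumption, which holds below whenever $\alg$ is separable.

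\begin{cor}\label{CV}
Let $\blg^+$ be the completion of $\Blg$ in the norm $\max(\|x\|,|\Cou_\Blg(x)|)$. Then $\blg^+$ is a compact quantum hypergroup in the sense of Chapovsky and Vainerman. The map $\rho^+=(\rho,\kappa)$ is a completely positive surjection of $\alg$ onto $\blg^+$ which intertwines the coproducts, and $\phi$ is its composition with the Haar state.
\end{cor}
\begin{proof}
We view $\blg^+$ as the closure of the graph of $\Cou_\Blg$ in $\blg\oplus\bc$. The coproduct of $\Blg$ is the restriction of the unital completely positive map
\[\blg\oplus\bc\ni(x,c)\mapsto(\Com_\blg(x),x,x,c)\in(\blg\ot\blg)\oplus\blg\oplus\blg\oplus\bc=(\blg\oplus\bc)^{\ot2}.\]
So it extends to $\blg^+$, as do $h$, $\Cou_\Blg$, $R$ and $\tau_t$. Take $x^\circ=R(x)^*$, $\sigma=\tau$ and $w=i/2$. By Lemma \ref{antipode}, only the condition on positive definite elements remains to be checked. On the dual $K_z$ of $\Blg_z$ the involution $^+$ is $J$, by \eqref{Jnabla}. The algebra automorphism $\nabla^{-1/4}$ of $K_z$ satisfies $\nabla^{-1/4}J\xi=(\nabla^{-1/4}\xi)^\sharp$. So $(K_z,J)$ is $^*$-isomorphic to the $C^*$-algebra $\lambda(K_z)$, and its dual $\Blg_z$ is spanned by positive definite elements.

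By Theorem \ref{commens}, $\rho^+$ maps $\alg_0$, and hence $\alg$, into $\blg^+$. The element $\rho(a_{u,v})$ vanishes if $Pu=0$ or $Pv=0$. Therefore $\kappa\star(\psi\circ\rho)=\psi\circ\rho=(\psi\circ\rho)\star\kappa$ for $\psi\in\blg^*$. Together with \eqref{inter} and $\kappa\star\kappa=\kappa$ this is the intertwining property.

If $\Cou_\Blg$ is bounded, then $\blg^+\cong\blg$ and $\rho^+$ is onto by Theorem \ref{main}. Otherwise $\blg^+=\blg\oplus\bc$, and it suffices to show that $\kappa$ does not vanish on $\ker\rho$. If it did, then $\kappa=\psi\circ\rho$ for some $\psi\in\blg^*$. The equality $\kappa\star z=z$ would give $\psi\circ E_z=z$ for all $z\in\ZZ$. So $\psi$ would be a bounded extension of $\Cou_\Blg$, a contradiction.
\end{proof}

\section{Examples}\label{Exam}

\subsection*{Duals of discrete groups}
Let $\Gamma$ be a discrete group, let $\alg=C^*(\Gamma)$ and let $\phi$ be the characteristic function of a subgroup $\Lambda$. Then $H=\ell^2(\Gamma/\Lambda)$, $\Om=\delta_\Lambda$, and convolution on $H$ is the pointwise product. Denote by $C$ the commensurator of $\Lambda$. It consists of those $g\in\Gamma$ for which both $\Lambda g\Lambda/\Lambda$ and $\Lambda g^{-1}\Lambda/\Lambda$ are finite.

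For $T\in\mlg$ the functions $T\Om$ and $T^*\Om$ are $\Lambda$-invariant and square summable, and $(T^*\Om)(g\Lambda)=\overline{(T\Om)(g^{-1}\Lambda)}$. So $T\Om$ is supported in $C/\Lambda$. Conversely, by the Schur test the characteristic function of any double coset in $C$ belongs to $\mlg\Om$. Hence $K$ consists of the $\Lambda$-invariant vectors supported in $C/\Lambda$, and the blocks correspond to the double cosets in $C$. We have $\rho(g)=0$ for $g\notin C$. If $g,k\in C$ and $\Lambda k\Lambda$ is the disjoint union of $k_1\Lambda,\ldots,k_n\Lambda$, then
\[\rho(g)\rho(k)=\frac1n\sum_{i=1}^n\rho(gk_i),\qquad\Com_\blg(\rho(g))=\rho(g)\ot\rho(g).\]
Thus $\Blg$ is the Hecke algebra of the pair $(C,\Lambda)$, the algebra $\blg$ is its reduced $C^*$-algebra, and $\kappa$ is the characteristic function of $C$.

If $C=\Lambda$, as for a free factor $\bz$ of the free group on two generators, then $\blg=\bc$. This cannot be avoided: by the universal property, such a state is not the Haar state of any nontrivial compact quantum subhypergroup.

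\subsection*{The closure of the support}
Let $\tilde s\in\alg^{**}$ be the closure of $s$. Thus $\alg^{**}(1-\tilde s)$ is the weak$^*$ closure of the left ideal $N=\{a\in\alg:\phi(a^*a)=0\}$. Theorem \ref{main} fails if $s$ is replaced by $\tilde s$.

\begin{prop}
Let $\Gamma=\bz^2\rtimes\bz_2$, where $\bz_2$ exchanges the coordinates, and let $\phi$ be the characteristic function of $\Lambda=\bz\times\{0\}$. Then $s\alg s\cong C(\bt)$, whereas the operator system $\tilde s\alg\tilde s$ is not completely order isomorphic to any $C^*$-algebra.
\end{prop}
\begin{proof}
Here $C=\bz^2$, so $\blg=C^*_r(C/\Lambda)\cong C(\bt)$. The Fourier transform identifies $H$ with $L^2(\bt;\bc^2)$ and $\Om$ with the constant function $(1,0)$. The generators of $\bz^2$ act by $\operatorname{diag}(1,t)$ and $\operatorname{diag}(t,1)$, and the generator of $\bz_2$ by the matrix $u$ exchanging the coordinates. Therefore
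\[\pi(\alg)=\{f\in C(\bt;M_2):f(1)u=uf(1)\}.\]
The ideal $N$ is the preimage of the set of those $f$ whose first column vanishes, and all such $f$ satisfy $f(1)=0$. So the compression by $\tilde s$ retains exactly the entry $f_{11}$ and the two eigenvalues $c_\pm$ of $f(1)$:
\[\tilde s\alg\tilde s\cong\{(g,c_+,c_-)\in C(\bt)\oplus\bc^2:2g(1)=c_++c_-\}.\]
For $t\ne1$ the state $g(t)$ of this operator system is pure, since it is the only state taking the value $1$ at a suitable peak function $(g,0,0)$. As $t\to1$ these states converge to $\frac12(c_++c_-)$, which is not pure. Suppose that the system were completely order isomorphic to a $C^*$-algebra. That algebra would be its $C^*$-envelope, hence a quotient of a commutative $C^*$-algebra. But the pure states of a unital commutative $C^*$-algebra form a closed set.
\end{proof}

In this example the canonical hypergroup is the circle group, although $\Lambda$ is not normal and $\rho$ is not multiplicative. So the multiplicativity of $\rho$ in Proposition \ref{Haar}(i) cannot be replaced by that of $\Com_\blg$.

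\end{document}
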